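\documentclass[12pt]{amsart}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Cr}{{\rm C}^{*}_{r}(G)}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Free groups and Connes' metric]{Free Groups, Connes' Metric and
the Cancellation of One Letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The word length on a free group determines a metric on the state space
of the reduced group C*-algebra, and C. Antonescu and E. Christensen
showed that the diameter is at most 5. We give a short proof of this
theorem from the Cauchy--Schwarz inequality and the cancellation of a
single letter. It needs no completely bounded multipliers, no Fourier
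analysis and no appeal to Haagerup's convolution estimates. In a last
section the same arguments are used to recover, for free groups of
finite rank, the theorem of N. Ozawa and M. Rieffel that the metric
generates the w*-topology.
\end{abstract}

\maketitle

\section{Introduction}

Connes observed in \cite{Co} that a Dirac operator can be used to measure
distances between the states of a C*-algebra. Among his examples is
the reduced C*-algebra of a discrete group $G$ with a length function
$\ell$. There the Dirac operator $D$ is multiplication by $\ell$ on
$l^2(G)$, and the distance is
\[
d_\ell(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| \;|\;
a\in\Cr,\ \|[D,a]\|\le 1\}.
\]
Rieffel \cite{Ri} asked when this metric is bounded and when it gives
the w*-topology. The main result of Antonescu and Christensen
\cite[Theorem 4.1]{AC} says that for a finitely generated free non
Abelian group with its natural length function, the state space has
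diameter at most 5. Our aim is to give a simpler proof of this result,
with the same constant.

The proof in \cite{AC} views $a$ as a block matrix with respect to the
eigenspaces of $D$, and it treats the main diagonal and the remainder
separately. The remainder is estimated by a completely bounded Schur
multiplier, obtained from a block version of a theorem of Bo\.zejko and
Fendler \cite{BF}. The diagonal is dominated by a sum of convolutions of
auxiliary functions, to which Haagerup's \cite[Lemma 1.3]{Haa} is applied.
Ozawa and Rieffel \cite{OR} went on to prove that $d_\ell$ gives the
w*-topology for all hyperbolic groups. Their argument, restricted to free
groups, is the shortest earlier proof of boundedness known to us. It
applies Haagerup's lemma directly, and it obtains the multiplier by
integrating $e^{itD}[D,a]e^{-itD}$ against a Fourier series. They also
acknowledge a proof of boundedness communicated to them by Pisier, which
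we have not seen. The recent extension by Austad \cite{Au} again rests
on a Haagerup-type estimate and a Fourier cutoff.

We keep from these papers the division into diagonal and remainder, and
the idea of evaluating $[D,a]$ at the vector $\delta_e$. Both of the
tools, however, can be dispensed with. In Section 3 the remainder is
estimated in two lines by summing squares. This computation is an
instance of the bound for a Schur product by a row norm times a column
norm, see Bennett \cite{Be} and Livshits \cite{Li}, which Christensen
has applied to commutators in \cite{Ch}. In Section 4 each diagonal
block is compared with the preceding one by looking at the last letter
of a word, so there is no need to keep track of longer cancellations.
The fact behind this step, that a reduced word determines its two
halves, is also the basis of Haagerup's lemma and of its matrix version
by Buchholz \cite{Bu}. What we offer is the reduction of the theorem to
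these two short steps, and no result from the papers mentioned is used
in the proofs.

The theorem is proved at the end of Section 4. Section 5 is a supplement
concerning the w*-topology.

\section{Notation and preliminaries}

Throughout, $G$ is a free group with a fixed set of free generators,
which may be infinite except in Section 5. A \emph{letter} is a generator
or the inverse of one, and $\ell(g)$ is the number of letters in the
reduced word for $g$. We write $S_m=\{g\in G\;|\;\ell(g)=m\}$ and let
$p_m$ be the projection of $l^2(G)$ onto $l^2(S_m)$, so that
$D=\sum_m m\,p_m$.

The algebra $\Cr$ is generated by the unitaries $\lambda_g$, which act on
the natural basis by $\lambda_g\delta_y=\delta_{gy}$. For $a\in\Cr$ we
put $a(g)=(a\delta_e,\delta_g)$. Since $a$ commutes with right
translations, its matrix is
\begin{equation}\label{matrix}
(a\delta_y,\delta_x)=a(xy^{-1}),\qquad x,y\in G.
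\end{equation}

\begin{Definition}
We say that $[D,a]$ is bounded if $a$ maps the finitely supported vectors
into the domain of $D$, and $Da-aD$ extends from these vectors to a
bounded operator. The extension is also denoted $[D,a]$.
\end{Definition}

This covers the usual situation, where $a$ preserves the domain of $D$
and the commutator is bounded there. The only property of the
commutator that we need for our estimates is the identity
\begin{equation}\label{comm}
p_n[D,a]p_m=(n-m)\,p_nap_m ,
\end{equation}
which is immediate on the basis vectors.

\section{The distance from an operator to its main diagonal}

The group plays no role in this section. Let $H$ be a Hilbert space and
let $(p_m)_{m\in\IZ}$ be pairwise orthogonal projections with sum $I$,
some of which may be zero. The $r$'th diagonal of $a\in B(H)$ is the
strongly convergent sum $\rho_r(a)=\sum_m p_{m+r}ap_m$. It is a direct
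sum of its blocks, so
\begin{equation}\label{diag}
\|\rho_r(a)\|=\sup_m\|p_{m+r}ap_m\|.
\end{equation}

\begin{Theorem}\label{off}
Suppose that $a,c\in B(H)$ satisfy $p_ncp_m=(n-m)p_nap_m$ for all $n,m$.
Then $\|a-\rho_0(a)\|\le\frac{\pi}{\sqrt3}\|c\|$.
\end{Theorem}

\begin{proof}
Let $\xi=\sum_m\xi_m$ be a finite sum with $\xi_m\in p_mH$; such vectors
are dense in $H$. Since $\sum_{r\ne0}r^{-2}=\pi^2/3$, the Cauchy--Schwarz
inequality gives for each $n$
\[
\|p_n(a-\rho_0(a))\xi\|^2
=\Big\|\sum_{m\ne n}\frac{p_nc\,\xi_m}{n-m}\Big\|^2
\le\frac{\pi^2}{3}\sum_m\|p_nc\,\xi_m\|^2 .
\]
Summing over $n$ we get
\[
\|(a-\rho_0(a))\xi\|^2\le\frac{\pi^2}{3}\sum_m\|c\,\xi_m\|^2
\le\frac{\pi^2}{3}\|c\|^2\|\xi\|^2 . \qedhere
\]
\end{proof}

\begin{Remark}
Let $N\ge1$ be an integer. If the condition $m\ne n$ is replaced by
$|n-m|>N$, the same two lines and the bound $\sum_{|r|>N}r^{-2}\le2/N$ give
\begin{equation}\label{tail}
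\Big\|a-\sum_{|r|\le N}\rho_r(a)\Big\|\le\sqrt{2/N}\;\|c\|.
\end{equation}
We have thus recovered both estimates of \cite[Theorem 3.4]{AC}. The
second one will be used only in Section 5.
\end{Remark}

\section{On the diameter of the state space}

We return to the free group. The commutator does not see the diagonal
blocks of $a$, so these have to be controlled through \eqref{matrix}.
The next lemma says that a block consists of pieces of the preceding
block together with a matrix in which no coefficient of $a$ is used twice.
For the diameter only the case $n=m$ is needed.

\begin{Lemma}\label{letter}
For $a\in\Cr$ and $n,m\ge1$,
\[
\|p_nap_m\|\le\|p_{n-1}ap_{m-1}\|+\|p_{n+m}a\delta_e\| .
\]
\end{Lemma}

\begin{proof}
Write the matrix $\big(a(xy^{-1})\big)_{x\in S_n,\,y\in S_m}$ of $p_nap_m$
as $B+C$, where $B$ keeps the entries for which $x$ and $y$ have the same
last letter, and $C$ keeps the others.

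When rows and columns are sorted by their last letter $s$, the matrix $B$
is block diagonal. Since $(x's)(y's)^{-1}=x'(y')^{-1}$, each of its blocks
is a submatrix of the matrix of $p_{n-1}ap_{m-1}$. Hence
$\|B\|\le\|p_{n-1}ap_{m-1}\|$.

If $x$ and $y$ have different last letters, then $xy^{-1}$ is a reduced
word of length $n+m$, and cutting it after the $n$'th letter gives back
$x$ and $y$. So each $g\in S_{n+m}$ arises from at most one such pair, and
\[
\|C\|^2\le\sum_{x,y}|C_{x,y}|^2\le\sum_{g\in S_{n+m}}|a(g)|^2
=\|p_{n+m}a\delta_e\|^2. \qedhere
\]
\end{proof}

We can now prove the theorem of Antonescu and Christensen.

\begin{Theorem}\label{main}
Let $G$ be a free group with its natural length function $\ell$. Every
$a\in\Cr$ with $\|[D,a]\|\le1$ satisfies
\[
\|a-a(e)I\|\le\frac{\pi}{\sqrt3}+\frac{\pi}{\sqrt{24}}<\frac52 .
\]
Consequently $d_\ell(\varphi,\psi)\le5$ for all states $\varphi,\psi$ on
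$\Cr$.
\end{Theorem}

\begin{proof}
Subtracting a scalar from $a$ changes neither $c=[D,a]$ nor
$\varphi(a)-\psi(a)$, so we may assume that $a(e)=0$, that is
$p_0ap_0=0$. By \eqref{comm} we have $p_kc\,\delta_e=k\,p_ka\delta_e$.
Lemma \ref{letter}, applied $m$ times, and the Cauchy--Schwarz inequality
now give
\[
\|p_map_m\|\le\sum_{k=1}^m\frac{\|p_{2k}c\,\delta_e\|}{2k}
\le\Big(\sum_{k=1}^\infty\frac1{4k^2}\Big)^{\frac12}\|c\,\delta_e\|
\le\frac{\pi}{\sqrt{24}} .
\]
Thus $\|\rho_0(a)\|\le\pi/\sqrt{24}<0.65$ by \eqref{diag}, while
$\|a-\rho_0(a)\|\le\pi/\sqrt3<1.82$ by Theorem \ref{off}. This proves the
norm estimate, and $|\varphi(a)-\psi(a)|\le2\|a\|<5$.
\end{proof}

\begin{Remark}
No reduction to finitely supported elements has been made, and the proof
applies as it stands to the group von Neumann algebra. Moreover the
commutator is only applied to vectors supported on a single sphere $S_m$,
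so the norm estimate holds under the weaker assumption that
$\|[D,a]p_m\|\le1$ for every $m$.
\end{Remark}

\section{The topology generated by the metric}

The question whether $d_\ell$ gives the w*-topology was left open in
\cite{AC} and settled in \cite{OR}. For free groups the estimates above
suffice for this result too. The plan of the proof, which is to discard
first the distant diagonals and then the long words, is that of Ozawa
and Rieffel.

\begin{Theorem}
If $G$ is a finitely generated free group, then $d_\ell$ generates the
w*-topology on the state space of $\Cr$.
\end{Theorem}

\begin{proof}
We first show that the set
\[
\mathcal K=\{a\in\Cr\;|\;a(e)=0,\ \|[D,a]\|\le1\}
\]
is norm precompact. Let $(a_i)$ be a sequence in $\mathcal K$. Its
coefficients are bounded, so after passing to a subsequence we may assume
that $a_i(g)$ converges for every $g\in G$. Put $b=a_i-a_j$, so that
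$b(e)=0$ and $\|[D,b]\|\le2$.

Apply Lemma \ref{letter} to $p_nbp_m$ repeatedly until one of the indices
is zero. The block which is left is a single row or column, of norm
$\|p_{|n-m|}b\delta_e\|$. Since $\sum_kk^2\|p_kb\delta_e\|^2\le4$ by
\eqref{comm}, we find for every integer $M\ge1$
\[
\|p_nbp_m\|\le\sum_{k=1}^\infty\|p_kb\delta_e\|
\le\sum_{k=1}^M\|p_kb\delta_e\|+\frac2{\sqrt M}.
\]
Together with \eqref{diag} and \eqref{tail} this yields
\[
\|a_i-a_j\|\le2\sqrt{\frac2N}+\frac{2(2N+1)}{\sqrt M}
+(2N+1)\sum_{k=1}^M\|p_k(a_i-a_j)\delta_e\| .
\]
We make the first term small by the choice of $N$, and then the second by
the choice of $M$. The third term involves only finitely many
coefficients, so it tends to zero as $i,j\to\infty$. Hence $(a_i)$ is a
Cauchy sequence, and $\mathcal K$ is precompact.

A w*-convergent net of states therefore converges uniformly on
$\mathcal K$, which means that it converges for $d_\ell$. Further $d_\ell$
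separates the states, because $\|[D,\lambda_g]\|\le\ell(g)$ for all $g$.
The identity map from the w*-compact state space to the state space with
the metric $d_\ell$ is thus a continuous bijection onto a Hausdorff space,
and so it is a homeomorphism.
\end{proof}

\end{document}
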